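\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\cX{\mathcal X}

\begin{document}
\title{Sharp conditions for linear stochastic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the equation
$$
\d X=AX\d t+\sum_k B_kX\d W_k
$$
on a Hilbert space defines a stochastic flow. For bounded $A$, a norm continuous flow exists if and only if the noise $\sum_kB_kW_k(1)$ and its iterated integral are bounded operators. The same condition is necessary and sufficient for the existence of flows for all complex multiples of the noise. For analytic semigroups we give an optimal condition on the tails of the Gaussian series. If $\sum_k\|B_k\|<+\infty$, a flow exists whenever $\|A\e^{tA}\|=O(t^{-\alpha})$ with $\alpha<2$. This fails for $\alpha=2$. In particular, the flow need not exist for a general $C_0$-semigroup, contrary to a statement of Goldys and Peszat.
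\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $H$ be a separable Hilbert space, real or complex, with norm $|\cdot|$. We are concerned with the equation
\begin{equation}\label{E11}
\d X=AX\d t+\sum_{k\ge1}B_kX\d W_k,\qquad t\ge s,\quad X(s)=x.
\end{equation}
Here $A$ generates a $C_0$-semigroup $S(t)=\e^{tA}$, the $W_k$ are independent standard real Wiener processes, and the $B_k$ belong to the space $L(H,H)$ of bounded operators. Throughout the paper we make the usual assumption
\begin{equation}\label{E12}
\sum_k|B_kx|^2\le C|x|^2,\qquad x\in H.
\end{equation}
Then \eqref{E11} has a unique mild solution $X^x_s$, which is square integrable and has continuous paths, see \cite{DZ}. Put $\Delta=\{(s,t)\colon 0\le s\le t\}$. We use the notion of flow from \cite{GP}.

\begin{definition}
Equation \eqref{E11} \emph{defines a stochastic flow} if there is a map $\cX\colon\Delta\times\Omega\to L(H,H)$ with two properties:
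\begin{itemize}
\item[(i)] given $s$ and $x$, almost surely $\cX(s,t)x=X_s^x(t)$ for all $t\ge s$;
\item[(ii)] $\cX(t,u;\omega)\cX(s,t;\omega)=\cX(s,u;\omega)$ for all $s\le t\le u$ and all $\omega$.
\end{itemize}
\end{definition}

Skorokhod \cite{Sk} observed that there is no flow when $A=0$ and $B_k=e_k\otimes e_k$, with $(e_k)$ an orthonormal basis. Flows can be constructed if the semigroup belongs to a Schatten class, see \cite{Fl,MZZ} and \cite[Section 5]{GP}. Without any compactness, Goldys and Peszat \cite[Theorem 2.1]{GP} proved that for bounded $A$ the condition
\begin{equation}\label{E13}
\sum_k\|B_k\|<+\infty
\end{equation}
yields a flow that is H\"older continuous in the operator norm. Their Theorem 2.3 asserts that \eqref{E13} yields a flow for every generator $A$. (We refer to the arXiv version of May 2021.)

Rough paths provide another source of sufficient conditions. A linear equation in a Banach algebra can be solved once the driver and its iterated integral are given, see \cite{Ly,FPM,CL,BG}. Ledoux, Lyons and Qian \cite{LLQ} and Dereich \cite{De} gave conditions under which a Wiener process in a Banach space has such an iterated integral. Zhao \cite{Z1,Z2} has recently studied when the L\'evy area of a Hilbert space valued process is of trace class. For rough equations with analytic semigroups, whose coefficients are required to respect a scale of fractional domains, see \cite{GT,HN}.

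Our first result, Theorem \ref{T1}, replaces \eqref{E13} by a necessary and sufficient condition when $A$ is bounded. Its sufficiency is essentially the rough path theorem just quoted. The new part is the necessity, which is proved with no a priori integrability of the flow. A consequence is that no weaker condition, invariant under multiplication of the noise by complex numbers of modulus one, can guarantee even the existence of a flow.

For unbounded $A$ we show that \cite[Theorem 2.3]{GP} is false, already for a transport equation with one Wiener process and a smooth bounded coefficient. Its proof needs the conjugates of $A$ by an auxiliary flow to generate an evolution system, and this is not automatic. Theorem \ref{T2} and Proposition \ref{P1} determine for which of the classes $\|AS(t)\|=O(t^{-\alpha})$ of Crandall and Pazy \cite{CP} the statement is true: exactly for $\alpha<2$. For analytic semigroups, Theorem \ref{T3} goes far beyond \eqref{E13}, and Proposition \ref{P2} shows that its hypothesis is optimal. These results need no compactness, no commutativity, and no relation between $B_k$ and the domain of $A$.

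Section \ref{S2} contains the three theorems and their proofs. The counterexamples are constructed in Section \ref{S3}, which ends with the questions that we leave open.

\section{Main results}\label{S2}
Following \cite{Sk}, a \emph{random operator} is a bounded linear map $F\colon H\to L^2(\Omega;H)$. Let $\mathbb B$ be the unit ball of a countable dense rational subspace of $H$, and put
$$
\|F\|=\sup_{x\in\mathbb B}|Fx|\in[0,+\infty],\qquad [F]_p=\left(\E\|F\|^p\right)^{1/p}.
$$
We call $F$ \emph{bounded} if $\|F\|<+\infty$ a.s. This means that $F$ is given by a random element of $L(H,H)$. The solution operators $X(s,t)\colon x\mapsto X^x_s(t)$ are random operators, and they must be bounded if a flow exists. By \eqref{E12},
$$
I_1=\sum_kW_k(1)B_k,\qquad I_2=\sum_{j,k}\left(\int_0^1W_k\,\d W_j\right)B_jB_k
$$
are random operators too. We say that a flow is \emph{regular of order} $\gamma$ if it is strongly continuous on $\Delta$ for every $\omega$, and
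\begin{equation}\label{E21}
\E\sup_{0\le s<t\le T}\left(\frac{\|\cX(s,t)-S(t-s)\|}{(t-s)^\theta}\right)^p<+\infty\qquad\text{for all } T,p<+\infty,\ 0\le\theta<\gamma.
\end{equation}

\begin{theorem}\label{T1}
Let $A$ be bounded. The following conditions are equivalent.
\begin{itemize}
\item[(i)] The random operators $I_1$ and $I_2$ are bounded.
\item[(ii)] Equation \eqref{E11} defines a stochastic flow, and $\|\cX(0,t)-I\|\to0$ a.s. as $t\downarrow0$.
\item[(iii)] For every $z\in\mathbb C$, equation \eqref{E11} with $zB_k$ in place of $B_k$ defines a stochastic flow on the complexification of $H$.
\item[(iv)] The assertion of (iii) holds for the three numbers $z$ with $z^3=1$.
\end{itemize}
Under these conditions there is a flow that is regular of order $1/2$, takes invertible values, and is a.s. locally H\"older continuous from $\Delta$ to $L(H,H)$ with every exponent below $1/2$.
\end{theorem}

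\begin{theorem}\label{T2}
Assume \eqref{E13}. Suppose that the semigroup is differentiable and that, for some $\alpha\in[1,2)$,
\begin{equation}\label{E22}
\|AS(t)\|\le Ct^{-\alpha},\qquad 0<t\le1.
\end{equation}
Then \eqref{E11} defines a stochastic flow, regular of order $1/\alpha-1/2$.
\end{theorem}

Analytic semigroups correspond to $\alpha=1$. For them the noise can be measured by the tails of its Gaussian series,
$$
\sigma_K=\Big[\sum_{k>K}W_k(1)B_k\Big]_2,\qquad K=0,1,\ldots
$$

\begin{theorem}\label{T3}
Suppose that $A$ generates an analytic semigroup and
\begin{equation}\label{E23}
\sum_{K\ge1}\frac{\sigma_K^2}{K}<+\infty.
\end{equation}
Then \eqref{E11} defines a stochastic flow, regular of order $1/2$.
\end{theorem}

\subsection{A criterion for an arbitrary generator}
We use four standard facts, in which $p\ge1$.
\begin{itemize}
\item[(F1)] If $F$ and $G$ are independent, then $GF$ is a random operator and $[GF]_p\le[G]_p[F]_p$.
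\item[(F2)] If $F_jx\to Fx$ in $L^2(\Omega;H)$ for all $x$, then $[F]_p\le\liminf_j[F_j]_p$.
\item[(F3)] Conditional expectations do not increase $[\,\cdot\,]_p$.
\item[(F4)] Let $\xi$ be the supremum of the norms of countably many elements of the $n$-th $H$-valued Wiener chaos. Then $\|\xi\|_{L^p}\le C_{n,p}\E\xi$, and $\E\xi<+\infty$ whenever $\xi<+\infty$ a.s.
\end{itemize}
The last one follows from Borell's hypercontractive inequality and the Paley--Zygmund inequality, see \cite[Section 3.2]{PG}.

Picard iteration gives the chaos expansion $X(s,t)x=\sum_{n\ge0}J_n(s,t)x$ in $L^2(\Omega;H)$, where
$$
J_0(s,t)=S(t-s),\qquad J_n(s,t)x=\sum_k\int_s^tS(t-r)B_kJ_{n-1}(s,r)x\,\d W_k(r).
$$
The law of $J_n(s,t)$ depends only on $t-s$, and $\E|J_n(s,t)x|^2\le C^{n+1}(t-s)^n|x|^2/n!$ for $t-s\le1$. Splitting the domain of integration gives Chen's relation
$$
J_n(s,u)=\sum_{j=0}^nJ_{n-j}(t,u)J_j(s,t),\qquad s\le t\le u.
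$$
The next lemma adapts the extension theorem of Lyons \cite{Ly}.

\begin{lemma}\label{L1}
Let $0<\gamma\le1/2$. Suppose that $[J_n(0,t)]_2\le Ct^{n\gamma}$ for $t\le1$ and $1\le n\le1/\gamma$. Then for every $p\ge 2$,
\begin{equation}\label{E24}
[X(0,t)-S(t)]_p\le C_pt^\gamma,\qquad t\le1.
\end{equation}
\end{lemma}

\begin{proof}
Fix $n\ge2$ and $t\le1$, and put $h_l=t2^{-l}$. Repeated use of Chen's relation yields
\begin{equation}\label{E25}
J_n(0,t)=\sum_{l\ge1}\sum_{i=1}^{2^{l-1}}S(t-2ih_l)\,F_{l,i}\,S((2i-2)h_l),
\end{equation}
where
$$
F_{l,i}=\sum_{j=1}^{n-1}J_{n-j}\big((2i-1)h_l,2ih_l\big)\,J_j\big((2i-2)h_l,(2i-1)h_l\big).
$$
Indeed, the remainder after $l$ steps, applied to $x$, is a sum of $2^l$ orthogonal terms with second moments $O(h_l^n)$. So it tends to zero in $L^2(\Omega;H)$.

Put $a_n=\sup_{t\le1}t^{-n\gamma}[J_n(0,t)]_p$. By (F4), $a_n$ is finite for $1\le n\le1/\gamma$. For $n>1/\gamma$, the identity \eqref{E25} with (F1) and (F2) gives
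$$
a_n\le C\sum_{l\ge1}2^{l(1-n\gamma)}\sum_{j=1}^{n-1}a_{n-j}a_j\le C_1\sum_{j=1}^{n-1}a_{n-j}a_j,
$$
with $C_1$ independent of $n$. Choose $K$ so large that $a_n\le K^n/(16C_1n^2)$ for $1\le n\le1/\gamma$. Since $\sum_{j=1}^{n-1} j^{-2}(n-j)^{-2}\le16n^{-2}$, this inequality extends to all $n\ge1$ by induction. Summing over $n$ proves \eqref{E24} when $Kt^\gamma\le1/2$. The other $t\le1$ are covered by (F1) and the identity $X(s,u)=X(t,u)X(s,t)$.
\end{proof}

\begin{lemma}\label{L2}
If \eqref{E24} holds for every $p\ge2$, then \eqref{E11} defines a stochastic flow, regular of order $\gamma$.
\end{lemma}

\begin{proof}
Fix an integer $T$ and $0<\varepsilon<\gamma/3$. By (F1), $[X(s,t)]_p$ is bounded for $0\le s\le t\le T$. Outside a null set, the $X(a,b)$ with dyadic rational $a,b$ belong to $L(H,H)$ and satisfy the flow identity. Let $G_m$ be the maximum of $\|X(a,b)\|$ over $a\le b$ in $2^{-m}\mathbb Z\cap[0,T]$. Let $\delta_m$ be the maximum of $\|X(a,b)-S(2^{-m})\|$ over those pairs with $b-a=2^{-m}$. Then $\|G_m\|_{L^p}\le C2^{2m/p}$ and $\|\delta_m\|_{L^p}\le C2^{m/p-m\gamma}$. Hence
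$$
\Xi=\sum_{m\ge0}\left(2^{-m\varepsilon}G_m+2^{m(\gamma-\varepsilon)}\delta_m\right)\ge1
$$
has moments of all orders.

For $0\le s\le t\le T$, let $a$ and $b$ be the first and last points of $2^{-m}\mathbb Z$ in $[s,t]$, and put
$$
X^m(s,t)=S(t-b)X(a,b)S(a-s).
$$
If there are no such points, put $X^m(s,t)=S(t-s)$. Passing from $m$ to $m+1$ adds at most one interval of length $2^{-m-1}$ at each end of $[a,b]$. Therefore
$$
\|X^{m+1}(s,t)-X^m(s,t)\|\le CG_m(\delta_{m+1}+\delta_{m+1}^2)\le C\,\Xi^32^{-m(\gamma-2\varepsilon)}.
$$
So $X^m$ converges in norm, uniformly in $(s,t)$, to a limit $\cX$. We have $X^m(s,t)=S(t-s)$ when $2^{-m}>t-s$, and $\|X^0(s,t)\|\le CG_0$. It follows that
\begin{equation}\label{E26}
\|\cX(s,t)-S(t-s)\|\le C\,\Xi^3(t-s)^{\gamma-2\varepsilon}.
\end{equation}
As $\varepsilon$ is arbitrary, this gives \eqref{E21}.

The products $X^m(t,u)X^m(s,t)$ and $X^m(s,u)$ differ at most in the factor belonging to the dyadic interval that contains $t$. Their distance is at most $CG_m^2\delta_m$, which tends to zero. Thus $\cX$ satisfies the flow identity for all $s\le t\le u$.

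On the diagonal, strong continuity follows from \eqref{E26}. Let $s<t$ and let $\eta>0$ be small. For $(s',t')$ near $(s,t)$, the flow identity and \eqref{E26} show that $\cX(s',t')$ is within $O(\eta^{\gamma-2\varepsilon})$ in norm of
$$
S(t'-t+\eta)\,\cX(s+\eta,t-\eta)\,S(s+\eta-s').
$$
This expression is strongly continuous in $(s',t')$. Letting $\eta\to0$, we obtain strong continuity at $(s,t)$.

Finally, \eqref{E24} and (F1) give $[X^m(s,t)-X(s,t)]_2\to0$. So $\cX(s,\cdot)x$ is a continuous modification of $X_s^x$, and the two are indistinguishable. The construction is consistent in $T$. On the exceptional null set we put $\cX(s,t)=S(t-s)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We first show that every flow is integrable, and that the drift plays no role.

\begin{lemma}\label{L3}
Suppose that $A$ and $X(0,1)$ are bounded. Then
$$
R(t)=\sup_{r\le t}\sup_{x\in\mathbb B}|X_0^x(r)|
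$$
has moments of all orders, for every $t$.
\end{lemma}

\begin{proof}
Let $a>1$, let $\mathbb B_0\subset\mathbb B$ be finite, and put $\tau=\inf\{r\colon\max_{x\in\mathbb B_0}|X_0^x(r)|>a\}$. On $\{\tau<+\infty\}$ this maximum equals $a$ at time $\tau$, and it is attained at some $\mathfrak F_\tau$-measurable $x$. On $\{\tau\le1\}$ we have
$$
\big|\E(X_0^x(1)\mid\mathfrak F_\tau)\big|=\big|S(1-\tau)X^x_0(\tau)\big|\ge\e^{-\|A\|}a,\qquad \E(|X_0^x(1)|^2\mid\mathfrak F_\tau)\le Ca^2.
$$
By the Paley--Zygmund inequality, $\P(\tau\le1)\le C'\,\P(\|X(0,1)\|\ge\frac12\e^{-\|A\|}a)$, with $C'$ independent of $a$ and $\mathbb B_0$. Letting $\mathbb B_0\uparrow\mathbb B$ and then $a\to+\infty$, we get $R(1)<+\infty$ a.s.

After time $\tau$ the solutions start afresh, from vectors of norm at most $a$, and are driven by Wiener processes independent of $\mathfrak F_\tau$. Letting $\mathbb B_0\uparrow\mathbb B$ again, we obtain
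$$
\P(R(t)>ab)\le\P(R(t)>a)\,\P(R(t)>b),\qquad a,b>1.
$$
By Blumenthal's law, $R(0+)$ is a finite constant. Fix $a>R(0+)$. Then $q(t)=\P(R(t)>a)\to0$ as $t\downarrow0$, and $\P(R(t)>a^j)\le q(t)^j$. Thus, given $p$, we have $\E R(t)^p<+\infty$ for small $t$. This extends to all $t$, because $R(2t)$ is at most the product of two independent copies of $R(t)$.
\end{proof}

\begin{lemma}\label{L4}
Let $X$ and $X'$ correspond to the same noise and to bounded drifts $A$ and $A'$. If $K=\sup_{t\le1}[X(0,t)]_p<+\infty$, then $[X'(0,t)-X(0,t)]_p\le Ct$ for $t\le1$.
\end{lemma}

\begin{proof}
By the stochastic Fubini theorem and uniqueness,
$$
X'(0,t)x=X(0,t)x+\int_0^tX(r,t)(A'-A)X'(0,r)x\,\d r.
$$
Iteration gives a series that converges in $L^2(\Omega;H)$. By (F1) and Minkowski's inequality, its $j$-th term $V_j$ satisfies $[V_j]_p\le K^{j+1}\|A'-A\|^jt^j/j!$. Sum over $j\ge1$ and apply (F2).
\end{proof}

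\smallskip\noindent\emph{Condition (i) implies all the other assertions.}
For $A=0$ and $n=1,2$, the random operator $J_n(0,t)$ has the law of $t^{n/2}I_n$. By (F4) and Lemma \ref{L1}, the estimate \eqref{E24} holds with $\gamma=1/2$. By Lemma \ref{L4} it holds for every bounded $A$, and Lemma \ref{L2} provides a regular flow. This flow satisfies $\|\cX(s,t)-I\|\le C(\omega)(t-s)^\theta$ on bounded sets. H\"older continuity now follows from the flow identity. As in \cite{GP}, so does invertibility, since $\cX(s,t)$ is a product of operators close to $I$. In particular (ii) holds. Condition (i) is preserved when $B_k$ is replaced by $zB_k$, so (iii) and (iv) hold as well.

\smallskip
For the converse implications we let $z$ vary. The use of holomorphy to recover a chaos component is inspired by the work of Kato \cite{Ka} and Pisier \cite{Pi}. Let $Y_z(t)$ be the solution operator on $[0,t]$ for the drift $0$ and the coefficients $zB_k$. Let $Y^N_z(t)$ be its conditional expectation given $W_1,\ldots,W_N$. This is the solution operator for the first $N$ coefficients, so
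$$
Y_z^N(t)=\sum_{n\ge0}z^nJ_n^N(t),\qquad [J^N_n(t)]_2\le\frac{t^{n/2}}{\sqrt{n!}}\Big(\sum_{k\le N}\|B_k\|\Big)^n,
$$
where $J_n^N(t)$ is the corresponding truncation of $J_n(0,t)$. Hence $z\mapsto Y^N_z(t)$ is an entire function with values in the Banach space of random operators with finite norm $[\,\cdot\,]_2$. Brownian scaling and (F1) give
\begin{equation}\label{E27}
Y^N_{\rho z}(t)\overset{\rm law}=Y^N_z(\rho^2t)\quad(\rho\in\R),\qquad [Y^N_{2z}(t)]_2\le[Y^N_z(t)]_2^4.
\end{equation}
It is enough to bound $[Y^N_z(t)]_2$, uniformly in $N$, for one $t>0$ and all $z$ in a fixed disc about $0$. Cauchy's estimates then bound $[J_1^N(t)]_2$ and $[J_2^N(t)]_2$ uniformly in $N$, and (i) follows from scaling and (F2). Recall that the logarithm of the norm of a holomorphic function is subharmonic.

\smallskip\noindent\emph{Condition (ii) implies (i).}
By the two-constants theorem \cite[Section 4.3]{Ra}, there is a universal $\eta\in(0,1)$ with the following property. If an entire function with values in a Banach space has norm at most $17$ for $|z|\le2r$ and at most $\eta$ on $[-r,r]$, then it has norm at most $1/2$ for $|z|\le r$.

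Lemma \ref{L3} and dominated convergence give $[X(0,t)-I]_2\to0$. By Lemma \ref{L4}, there is $t_0>0$ such that $[Y_1(t)-I]_2\le\eta$ for $t\le t_0$. Put $f(z)=Y^N_z(t_0)-I$. By (F3) and \eqref{E27}, $[f(z)]_2\le\eta$ on $[-1,1]$.

Let $r\in(0,1]$ be maximal such that $[f(z)]_2\le1$ for $|z|\le r$. By \eqref{E27}, $[f(z)]_2\le2^4+1=17$ for $|z|\le2r$. Hence $[f(z)]_2\le1/2$ for $|z|\le r$. By continuity and maximality, $r=1$. This is the required bound.

\smallskip\noindent\emph{Condition (iv) implies (i).}
By Lemmas \ref{L3} and \ref{L4}, there is $c\ge0$ such that $[Y_z(t)]_2\le\e^c$ for $t\le1$ and $z^3=1$. The function $u(z)=\log[Y_z^N(1)]_2$ is subharmonic, and it is nonnegative since $\E Y_z^N(1)=I$. By (F3) and \eqref{E27}, $u\le c$ on six equally spaced radii of the unit disc. Moreover, $m(r)=\max_{|z|\le r}u(z)$ satisfies $m(1)\le4m(1/2)$.

The map $z\mapsto z^3$ sends each of the six sectors onto a half-disc. In a half-disc, the harmonic measure of the arc at a point $w$ is at most $\frac4\pi\arctan|w|$. Thus $u(z)\le c+\frac4\pi|z|^3m(1)$ for $|z|\le1$, and
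$$
m(1/2)\le c+\frac{1}{2\pi}m(1)\le c+\frac2\pi m(1/2).
$$
Therefore $m(1/2)\le3c$ for every $N$. Since (iii) trivially implies (iv), the proof is complete. \qed

\begin{remark}\label{R1}
If the $B_k$ commute, then (i) reduces to the boundedness of $I_1$. Indeed, the truncations satisfy $I_2^N=\frac12\big((I_1^N)^2-\E(I_1^N)^2\big)$, so $[I_2]_2\le[I_1]_4^2$. In general the condition on $I_2$ cannot be dropped, see Proposition \ref{P2}.

A flow for a single value of $z$ does not imply (i). For $A=0$ and $B_k={\rm i}\,e_k\otimes e_k$ there is a diagonal flow with entries $\exp\{{\rm i}(W_k(t)-W_k(s))+(t-s)/2\}$, while $I_1$ is unbounded.
\end{remark}

\subsection{Proof of Theorem \ref{T2}}
In \cite{GP} the flow for bounded $A$ is expanded in scalar iterated integrals with operator coefficients. We obtain an expansion of this kind for unbounded $A$ by decomposing the semigroup into step functions.

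\begin{lemma}\label{L5}
Assume \eqref{E22} with $\alpha\in[1,2)$, and put $\gamma=1/\alpha-1/2$. For $n\ge1$ and $t\in(0,1]$ there are countably many Borel sets $E_\nu\subset\{0<r_1<\dots<r_n<t\}$ and operators $T_{\nu,0},\dots,T_{\nu,n}\in L(H,H)$, not depending on $(B_k)$, such that
\begin{equation}\label{E28}
J_n(0,t)=\sum_\nu\sum_{k_1,\dots,k_n}\left(\int_{E_\nu}\d W_{k_1}(r_1)\cdots\d W_{k_n}(r_n)\right)T_{\nu,n}B_{k_n}T_{\nu,n-1}\cdots B_{k_1}T_{\nu,0}
\end{equation}
and, with $|E_\nu|$ denoting Lebesgue measure,
\begin{equation}\label{E29}
\sum_\nu|E_\nu|^{1/2}\prod_{l=0}^n\|T_{\nu,l}\|\le C_nt^{n\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h_m=t2^{-m}$ and $Q(m,i)=((i-1)h_m,ih_m]$ for $m\ge0$ and $1\le i\le2^m$. Put $T(0,1)=S(t)$. For $m\ge1$ put $T(m,i)=S(ih_m)-S((i+1)h_m)$ if $i$ is odd, and $T(m,i)=0$ if $i$ is even. The step function
$$
S_L(r)=\sum_{m\le L}\sum_i\mathbf 1_{Q(m,i)}(r)\,T(m,i)
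$$
equals $S(ih_L)$ on $Q(L,i)$. So $S_L(r)\to S(r)$ strongly and boundedly on $(0,t]$.

By \eqref{E22}, $\|T(m,i)\|\le C\min\{1,h_m^{1-\alpha}i^{-\alpha}\}$. Hence $\sum_i\|T(m,i)\|$ is at most $Ch_m^{1/\alpha-1}$ if $\alpha>1$, and at most $C(1+m)$ if $\alpha=1$. In both cases
\begin{equation}\label{E210}
\sum_{m\ge0}(1+m)\,h_m^{1/2}\sum_i\|T(m,i)\|\le Ct^\gamma.
\end{equation}

The kernel of $J_n(0,t)$ is $S(g_n)B_{k_n}\cdots B_{k_1}S(g_0)$, where $g_l=r_{l+1}-r_l$, $r_0=0$ and $r_{n+1}=t$. For $\nu=(m_l,i_l)_{l=0}^n$ put
$$
T_{\nu,l}=T(m_l,i_l),\qquad E_\nu=\{r\colon g_l\in Q(m_l,i_l)\text{ for }0\le l\le n\}.
$$
Replacing $S$ by $S_L$ in the kernel and letting $L\to+\infty$ gives \eqref{E28}, by the It\^o isometry and dominated convergence.

To prove \eqref{E29}, it suffices to consider those $\nu$ for which $m_j=\min_lm_l$, with $j$ fixed. The variables $g_l$, $l\ne j$, are volume preserving coordinates, so $|E_\nu|\le\prod_{l\ne j}h_{m_l}$. Fix $(m_l,i_l)$ for $l\ne j$. There are at most $\prod_{l\ne j}(1+m_l)$ choices of $m_j$. For each of them, $g_j=t-\sum_{l\ne j}g_l$ is confined to an interval of length at most $nh_{m_j}$. So $E_\nu$ is nonempty for at most $n+1$ values of $i_j$. Since $\|T_{\nu,j}\|\le C$, the sum is at most a constant times the $n$-th power of the left side of \eqref{E210}.
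\end{proof}

The scalar integral in \eqref{E28} has $L^2$-norm $|E_\nu|^{1/2}$. Consequently
$$
[J_n(0,t)]_2\le C_n\Big(\sum_k\|B_k\|\Big)^nt^{n\gamma},\qquad n\ge1,\quad t\le1,
$$
and the theorem follows from Lemmas \ref{L1} and \ref{L2}. \qed

\subsection{Proof of Theorem \ref{T3}}
By (F3), the sequence $(\sigma_K)$ is nonincreasing and $\|B_k\|\le\sigma_0$. By \eqref{E23}, $\sigma_0$ is finite. In view of Lemmas \ref{L1} and \ref{L2}, we have to show that $[J_1(0,t)]_2\le Ct^{1/2}$ and $[J_2(0,t)]_2\le Ct$ for $t\le1$.

Write $J_1(0,h)=P+Q$, where $P$ contains the terms with $k\le K$ and $Q$ the others. Apply Lemma \ref{L5} with $n=\alpha=1$. The random operator $\sum_{k>K}B_k\int_E\d W_k$ has $[\,\cdot\,]_2$-norm $|E|^{1/2}\sigma_K$. Therefore
\begin{equation}\label{E211}
[J_1(0,h)]_2\le C\sigma_0h^{1/2},\qquad [Q]_2\le C\sigma_Kh^{1/2}.
\end{equation}
The lemma also gives real Gaussian variables $f_\mu$ and deterministic operators $R_\mu$ such that
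\begin{equation}\label{E212}
P=\sum_\mu f_\mu R_\mu,\qquad\sum_\mu\|f_\mu\|_{L^2}\|R_\mu\|\le CK\sigma_0h^{1/2}.
\end{equation}

It remains to estimate $J_2$. With $h=t2^{-l}$, the $l$-th term of \eqref{E25} is
$$
\Sigma_l=\sum_{i=1}^{2^{l-1}}U_iG_i'G_iV_i,\qquad U_i=S(t-2ih),\quad V_i=S((2i-2)h).
$$
Here all the $G_i=P_i+Q_i$ and $G_i'=P_i'+Q_i'$ are independent copies of $J_1(0,h)$. We split
$$
G_i'G_i=Q_i'Q_i+F_i,\qquad F_i=P_i'G_i+Q_i'P_i.
$$
By (F1) and \eqref{E211}, the terms $Q_i'Q_i$ contribute at most $Ct\sigma_K^2$ to $[\Sigma_l]_2$.

Let $\Lambda$ be any set of indices $i$, and write $P_i'=\sum_\mu f'_{\mu,i}R_\mu$. The $G_i$ are independent, centred, Gaussian and identically distributed. So, conditionally on the $f'_{\mu,i}$, the sum $\sum_{i\in\Lambda}f'_{\mu,i}G_i$ has the law of $(\sum_{i\in\Lambda}|f'_{\mu,i}|^2)^{1/2}G_1$. The terms $Q_i'P_i$ are treated in the same way. Now \eqref{E211} and \eqref{E212} give
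$$
\Big[\sum_{i\in\Lambda}F_i\Big]_2\le CK\sigma_0^2\,2^{l/2}h=CK\sigma_0^2\,2^{-l/2}t.
$$

Since $\|AS(r)\|\le C/r$, the sequences $(U_i)$ and $(V_i)$ are bounded and have total variation at most $Cl$. Write each of them as the sum of its increments, starting from $U_0=V_0=0$:
$$
\sum_iU_iF_iV_i=\sum_{a,b}(U_a-U_{a-1})\Big(\sum_{i\ge\max\{a,b\}}F_i\Big)(V_b-V_{b-1}).
$$
It follows that
$$
[\Sigma_l]_2\le Ct\left(\sigma_K^2+l^2K2^{-l/2}\sigma_0^2\right).
$$
Choose $K=\lceil2^{l/4}\rceil$. By \eqref{E23} and Cauchy condensation, the expression in parentheses is summable in $l$. Hence $[J_2(0,t)]_2\le Ct$ by (F2). \qed

\begin{example}
Let $B_k=(\log(k+1))^{-\theta}e_k\otimes e_k$ with $\theta>1$. The random variable $\sup_kW_k(1)^2/\log(k+1)$ is integrable, so $\sigma_K^2\le C(\log(K+2))^{1-2\theta}$ and \eqref{E23} holds. The flow therefore exists for every analytic semigroup, whether diagonal or not, although $\sum_k\|B_k\|^p=+\infty$ for all $p$.
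\end{example}

\section{Equations without a flow}\label{S3}

\subsection{Transport with fractional dissipation}
Let $\kappa\ge0$ and $0<\beta\le2$. On $H=L^2(\R)$ we take one Wiener process $W$, a real function $b\in L^\infty(\R)$, and the equation
\begin{equation}\label{E31}
\d X=\left(\partial_\xi X-\kappa(-\partial_\xi^2)^{\beta/2}X\right)\d t+bX\d W.
\end{equation}
For $\kappa=0$ the drift generates a unitary group. For $\kappa>0$, the Fourier transform shows that \eqref{E22} holds with $\alpha=\max\{1,1/\beta\}$. The next result therefore disproves \cite[Theorem 2.3]{GP}, and shows that Theorem \ref{T2} fails for $\alpha=2$.

\begin{proposition}\label{P1}
Equation \eqref{E31} defines a stochastic flow for every $b\in L^\infty(\R)$ if and only if $\kappa>0$ and $\beta>1/2$. In all other cases there is a smooth bounded $b$ such that $\|X(0,t)\|=+\infty$ a.s. for each $t\in(0,1]$.
\end{proposition}

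\begin{proof}
Sufficiency follows from Theorem \ref{T2}. For the rest we may assume $\beta\le1/2$, as $\beta$ is irrelevant when $\kappa=0$.

On an auxiliary space with probability $\hat\P$, let $Z$ be the symmetric L\'evy process with $\hat\E\,\e^{{\rm i}\theta Z_r}=\e^{-\kappa r|\theta|^\beta}$. Put $\zeta_r=r+Z_r$. Then $S(t)x(\xi)=\hat\E\,x(\xi+\zeta_t)$, and the Feynman--Kac formula reads
\begin{equation}\label{E32}
X_0^x(t)(\xi)=\hat\E\left[x(\xi+\zeta_t)\exp\left\{\int_0^tb(\xi+\zeta_{t-r})\d W(r)-\frac12\int_0^tb^2(\xi+\zeta_{t-r})\d r\right\}\right].
\end{equation}
To verify it, expand the exponential in iterated integrals. By the Markov property of $\zeta$, the $n$-th term is $J_n(0,t)x$.

We need the classical small ball bound
\begin{equation}\label{E33}
\hat\P(\Gamma)\ge\exp\{-C_0(1+th^{-\beta})\},\qquad\Gamma=\Big\{\sup_{r\le t}|Z_r|\le h\Big\},
\end{equation}
with $C_0>0$ independent of $t$ and $h$. To see it, choose $r_0>0$ with $\hat\P(\sup_{r\le r_0}|Z_r|\le1/2)\ge1/2$. Started in $[-1/2,1/2]$, the process then stays in $[-1,1]$ up to time $r_0$ and ends in $[-1/2,1/2]$ with probability at least $1/4$, by symmetry. Iteration and scaling give \eqref{E33}.

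The coefficient $b$ will contain all finite patterns of signs. Take a smooth $\psi$ with $\mathbf 1_{[3,9]}\le\psi\le\mathbf 1_{[2,10]}$. For $n\ge1$ put $h=1/(12n)$ and $\psi_{n,i}(u)=\psi(u/h-12(i-1))$, $1\le i\le n$. To the pairs $(n,\epsilon)$ with $\epsilon\in\{-1,1\}^n$ assign distinct points $c(n,\epsilon)\in3\mathbb Z$. With $a=20C_0$, define
$$
b(\xi)=a\sum_{n,\epsilon}\sum_{i=1}^n\epsilon_i\,\psi_{n,i}(\xi-c(n,\epsilon)).
$$
The summands have disjoint, locally finite supports. So $b$ is smooth and $|b|\le a$.

Fix $t\in(0,1]$ and $n$. Let $\bar\psi_i(u)$, $0\le u\le t$, be the mean of $\psi_{n,i}(u+\eta+Z_u)$, where $\eta$ is uniform on $[-h,h]$ and $Z$ is independent of $\eta$ and conditioned on $\Gamma$. Since $|\eta+Z_u|\le2h$, the function $\bar\psi_i$ vanishes outside $[(i-1)/n,i/n]$. For $i\le nt$ it equals $1$ on an interval of length $2h$. Therefore
$$
\chi_i=\int_0^t\bar\psi_i(t-r)\,\d W(r),\qquad1\le i\le n,
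$$
are independent centred Gaussian variables. Their variances are at most $1/n$, and at least $1/(6n)$ for $i\le nt$. The sum $\sum_i|\chi_i|$ has mean at least $\lfloor nt\rfloor(3\pi n)^{-1/2}$ and variance at most $1$. So it exceeds $t\sqrt n/4$ with probability tending to one as $n\to+\infty$.

Given $\epsilon$, put $c=c(n,\epsilon)$, $x=\mathbf 1_{[c+t-2h,c+t+2h]}$ and $y=\mathbf 1_{[c-h,c+h]}$. On $\Gamma$, for $\xi$ in the support of $y$, we have $x(\xi+\zeta_t)=1$, and the path $(\xi+\zeta_u)_{u\le t}$ meets only the pattern placed at $c$. Restricting \eqref{E32} to $\Gamma$ and applying Jensen's inequality and the stochastic Fubini theorem, we get
$$
\|X(0,t)\|\ge\frac{\langle X_0^x(t),y\rangle}{|x|\,|y|}\ge\frac{\hat\P(\Gamma)}{\sqrt2}\exp\Big\{a\sum_i\epsilon_i\chi_i-\frac{a^2}2\Big\}\qquad\text{a.s.}
$$
This holds simultaneously for the finitely many $\epsilon$, so we may take $\epsilon_i$ to be the sign of $\chi_i$. Also $h^{-\beta}\le4\sqrt n$. By \eqref{E33}, with probability tending to one,
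$$
\log\|X(0,t)\|\ge\left(\frac a4-4C_0\right)t\sqrt n-C=C_0t\sqrt n-C,
$$
where $C$ does not depend on $n$. It remains to let $n\to+\infty$.
\end{proof}

\subsection{Bounded noise with an unbounded iterated integral}
We now show that \eqref{E23} cannot be relaxed to any weaker bound on the tails. The example converts the trace norm of an iterated integral into an operator norm. The estimate \eqref{E34} below belongs to the circle of results on projective L\'evy areas in \cite{LLQ,Z1,Z2}. We claim no novelty for it and prove it for completeness.

\begin{proposition}\label{P2}
Let $(\tau_K)_{K\ge1}$ be a nonincreasing sequence of positive numbers with $\sum_K\tau_K^2/K=+\infty$. There are a space $H$ and operators $B_k$ such that $\sum_k\|B_k\|^2<+\infty$ and $\sigma_K\le\tau_K$ for all $K\ge1$, but \eqref{E11} with $A=0$ does not define a stochastic flow.
\end{proposition}

\begin{proof}
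Let $L_{jk}=\int_0^1W_k\,\d W_j$, and let $L^{(d)}=(L_{jk})_{j,k\le d}$. We claim that the trace norm satisfies
\begin{equation}\label{E34}
\E\|L^{(d)}\|_{\rm tr}\ge c\,d\log d,\qquad d\ge2.
\end{equation}
The $d\times d$ matrices with entries
$$
U_{jn}=\sqrt2\int_0^1\cos(2\pi nr)\,\d W_j(r),\qquad V_{kn}=\sqrt2\int_0^1\sin(2\pi nr)\,\d W_k(r)
$$
are independent standard Gaussian matrices. Hence $\E\|UV^\top\|^2\le Cd^2$. By the It\^o isometry, $\E L_{jk}U_{jn}V_{kn}=-1/(2\pi n)$ for $j\ne k$. For $j=k$ this expectation vanishes, because $L_{jj}$ is a function of $W_j(1)$. Therefore
$$
d(d-1)\sum_{n=1}^d\frac1{2\pi n}=-\E\sum_{j,k}L_{jk}(UV^\top)_{jk}\le Cd\left(\E\|L^{(d)}\|^2_{\rm tr}\right)^{1/2},
$$
and \eqref{E34} follows from (F4).

We may assume that $\tau_K\to0$; otherwise replace $\tau_K$ by $\min\{\tau_K,(\log(K+1))^{-1/2}\}$. For $i\ge1$ put $\mu_i=\tau^2_{2^i}-\tau^2_{2^{i+1}}$ and $d_i=2^{i-1}$. Let $\lambda_1=0$, and let $\lambda_k=\mu_i/d_i$ for $2^{i-1}<k\le2^i$. Then
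$$
\sum_{k>K}\lambda_k\le\tau_K^2,\qquad\sum_{i\ge1}i\mu_i=\sum_{i\ge1}\tau_{2^i}^2=+\infty.
$$

Let $\mathcal T$ be the countable set of contractions of $\ell^2$ whose matrices are rational and have finitely many nonzero entries. Put $H=\bigoplus_{T\in\mathcal T}(\R\oplus\ell^2\oplus\R)$. On the summand with index $T$ define
$$
B_k(a,v,a')=\sqrt{\lambda_k}\,\big(0,\;aTe_k,\;\langle v,e_k\rangle\big).
$$
For real $(g_k)$ we have $\|\sum_kg_kB_k\|^2\le\sum_k\lambda_kg_k^2$. Thus $\sum_k\|B_k\|^2<+\infty$, the random operator $I_1$ is bounded, and $\sigma_K\le\tau_K$.

Every product of three of the $B_k$ vanishes, so $X(0,1)=I+I_1+I_2$. If a flow existed, then $I_2$ would be bounded, and $\E\|I_2\|<+\infty$ by (F4). But on the summand with index $T$,
$$
I_2(1,0,0)=\Big(0,\;0,\;\sum_{j,k}\sqrt{\lambda_j\lambda_k}\,L_{jk}\langle Te_k,e_j\rangle\Big).
$$
Take the supremum over those $T$ that are block diagonal with respect to the blocks $2^{i-1}<k\le2^i$. By \eqref{E34},
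$$
\E\|I_2\|\ge\sum_{i\ge2}\frac{\mu_i}{d_i}\,\E\|L^{(d_i)}\|_{\rm tr}\ge c\sum_{i\ge2}\mu_i\log d_i=+\infty,
$$
which is a contradiction.
\end{proof}

\begin{remark}
Theorems \ref{T2} and \ref{T3} are optimal within their scales, but their hypotheses are not necessary for an individual equation. We do not know whether \eqref{E22} can be weakened to $t^2\|AS(t)\|\to0$ as $t\downarrow0$. Nor do we characterize the flows that, like the one in Remark \ref{R1}, exist for bounded $A$ without being norm continuous.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BG} I. Bailleul and M. Gubinelli, \emph{Unbounded rough drivers}, Ann. Fac. Sci. Toulouse Math. 26 (2017); arXiv:1501.02074.
\bibitem{CL} L. Coutin and A. Lejay, \emph{Perturbed linear rough differential equations}, Ann. Math. Blaise Pascal 21 (2014).
\bibitem{CP} M. G. Crandall and A. Pazy, \emph{On the differentiability of weak solutions of a differential equation in Banach space}, J. Math. Mech. 18 (1969).
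\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.
\bibitem{PG} V. H. de la Pe\~na and E. Gin\'e, \emph{Decoupling: From Dependence to Independence}, Springer, 1999.
\bibitem{De} S. Dereich, \emph{Rough paths analysis of general Banach space-valued Wiener processes}, J. Funct. Anal. 258 (2010).
\bibitem{FPM} D. Feyel, A. de La Pradelle and G. Mokobodzki, \emph{A non-commutative sewing lemma}, Electron. Commun. Probab. 13 (2008).
\bibitem{Fl} F. Flandoli, \emph{Regularity Theory and Stochastic Flows for Parabolic SPDEs}, Gordon and Breach, 1995.
\bibitem{GP} B. Goldys and S. Peszat, \emph{On linear stochastic flows}, arXiv:2105.04140 (2021).
\bibitem{GT} M. Gubinelli and S. Tindel, \emph{Rough evolution equations}, Ann. Probab. 38 (2010).
\bibitem{HN} R. Hesse and A. Neam\c tu, \emph{Global solutions and random dynamical systems for rough evolution equations}, arXiv:1811.09517.
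\bibitem{Ka} T. Kato, \emph{A characterization of holomorphic semigroups}, Proc. Amer. Math. Soc. 25 (1970).
\bibitem{LLQ} M. Ledoux, T. Lyons and Z. Qian, \emph{L\'evy area of Wiener processes in Banach spaces}, Ann. Probab. 30 (2002), 546--578.
\bibitem{Ly} T. Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana 14 (1998).
\bibitem{MZZ} S.-E. A. Mohammed, T. Zhang and H. Zhao, \emph{The stable manifold theorem for semilinear stochastic evolution equations and stochastic partial differential equations}, Mem. Amer. Math. Soc. 196 (2008).
\bibitem{Pi} G. Pisier, \emph{Holomorphic semi-groups and the geometry of Banach spaces}, Ann. of Math. 115 (1982).
\bibitem{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
\bibitem{Sk} A. V. Skorokhod, \emph{Random Linear Operators}, Reidel, 1984.
\bibitem{Z1} G. Zhao, \emph{Sharp weak-trace regularity of stochastic cross integrals}, arXiv:2608.08756 (2026).
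\bibitem{Z2} G. Zhao, \emph{Gaussian conditional spectra and L\'evy area}, arXiv:2610.34984 (2026).
\end{thebibliography}
\end{document}
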